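\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Positivity of the LLT Measure on Colored Interlacing Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
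The central limit theorem of Aggarwal--Borodin--Wheeler for Lascoux--Leclerc--Thibon (LLT) processes produces a probability measure on colored interlacing triangles with $n$ colors and depth $N$. They conjectured that its weights are polynomials in $q$ with nonnegative integer coefficients, divided by a power of $[n]_q!$. We prove this conjecture for all $n$ and $N$, with denominator $([n]_q!)^{N^2}$. The coefficients are dimensions: each numerator is the $h$-polynomial of a Cohen--Macaulay module, which we construct from the Hodge filtration attached to a Schubert cell in a partial flag variety. It follows that the random triangle is a deterministic function, independent of $q$, of an $N\times N$ array of independent Mallows permutations. At depth two, where the triangles are counted by Genocchi medians, we also give an explicit subtraction-free rule for the numerators.
\end{abstract}

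\maketitle

\section{Introduction}

\subsection{Overview}

The LLT polynomials \cite{LLT} deform products of $n$ Schur polynomials by a parameter $q$. Their Cauchy identity defines probability measures on $n$ coupled systems of interlacing particles, and Aggarwal--Borodin--Wheeler \cite{ABW} found the Gaussian limit of these measures. The positions of the particles converge to $n$ independent GUE corners processes. The order in which the $n$ colors appear stays random, and its limiting law lives on a finite set of \emph{colored interlacing triangles}. We call this law the \emph{LLT measure}.

Later work has concentrated on the underlying set. Gaetz--Gao \cite{GG} enumerated the triangles with three colors and related triangles to Schubert calculus. Blitvi\'c--Petrov \cite{BP} counted the triangles of depth two by Genocchi medians, and studied the statistic $\psi$ which governs the LLT measure conditioned on the top row. The measure contains one more factor, which depends on the top row and is not treated in these papers. In \cite{ABW} it is a partition function with signed weights. On the basis of computer experiments, it was conjectured there that all signs cancel: the probabilities should be polynomials in $q$ with nonnegative integer coefficients, divided by a power of the $q$-factorial of $n$. The meaning of the coefficients was also left open \cite[Section~1.1]{ABW}.

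In this paper, we prove the conjecture for every number of colors and every depth, and identify the coefficients with dimensions of graded vector spaces.

\subsection{Colored interlacing triangles and the LLT measure}
\label{sec:defs}

Fix $n,N\ge1$ and $0<q<1$. Write $[k]_q=1+q+\dots+q^{k-1}$ and $[n]_q!=[1]_q\cdots[n]_q$. For a word $c$, let $\inv(c)=\#\{i<j: c_i>c_j\}$.

Let $\lambda^k$, $1\le k\le N$, be words in which each color $1,\dots,n$ occurs $k$ times, and cut $\lambda^k$ into $n$ blocks of length $k$. We merge the \emph{lower} row $\lambda^{k-1}$ with the \emph{upper} row $\lambda^k$ block by block. Inside each block the letters are taken alternately from the two rows, starting and ending with an upper letter.

\begin{Definition}[\cite{ABW,BP}]
The sequence $\bl=(\lambda^1,\dots,\lambda^N)$ is a \emph{colored interlacing triangle} if, in each merged word, the upper and lower occurrences of every color alternate. The set of such triangles is denoted by $\mathcal T_N(n)$. A color is \emph{active} at a point of a merged word if it has more upper than lower occurrences to the left of that point. Let $\psi(\lambda^{k-1},\lambda^k)$ be the number of pairs consisting of a lower letter and a larger color active at that letter, and put $\psi(\bl)=\sum_{k=2}^N\psi(\lambda^{k-1},\lambda^k)$.
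\end{Definition}

We now recall the measure, following \cite[Sections~1.3--1.5]{ABW}. A \emph{configuration} $\mu$ has $N$ particles of each color on $\Z_{\ge0}$, and no site holds two particles of one color. In the packed configuration $\Delta$, every color occupies $\{0,\dots,N-1\}$.

The one-variable LLT polynomial $\G_{\nu/\mu}(x)$ vanishes unless the positions of each color satisfy $\mu_1\le\nu_1<\mu_2\le\nu_2<\cdots$. In that case, move each particle from $\mu_j$ to $\nu_j$. Let $D_s$ be the set of colors which pass from $s$ to $s+1$, and let $C_s$ be the set of colors of $\nu$ at $s$. Then
\begin{equation}\label{eq:row}
\G_{\nu/\mu}(x)=\prod_{s\ge0}x^{|D_s|}\,q^{\binom{|D_s|}{2}+\#\{(a,b)\in D_s\times C_s\,:\,a<b\}}.
\end{equation}
Viewing $\G(x)$ as a matrix, its Plancherel specialization is $\G(\mathrm{Pl}_t)=\exp(t\,\G'(0))$. Let $\kappa(\mu)$ count the pairs of particles in which the smaller color lies strictly to the right of the larger one, and set
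\[
u_t(\mu)=q^{\kappa(\Delta)-\kappa(\mu)}\,\G_{\mu/\Delta}(\mathrm{Pl}_t).
\]
The LLT process is the random sequence $\Delta=\mu^0,\mu^1,\dots,\mu^N$ with probabilities
\begin{equation}\label{eq:process}
e^{-N[n]_qt}\,u_t(\mu^N)\prod_{k=1}^N\G_{\mu^k/\mu^{k-1}}(1).
\end{equation}
In $\mu^k$, the first $N-k$ particles of each color have not yet moved. The colors of the other $nk$ particles, read from left to right, form a word $\lambda^k$.

By the main theorem of \cite{ABW}, as $t\to\infty$ these particles gather into $n$ clusters. The $a$-th cluster is centered at $q^{n-a}t$ and has width of order $\sqrt{q^{n-a}t}$. The rescaled positions and the words converge jointly to a product of $n$ GUE corners processes and a probability measure $\Prob_N$ on $\mathcal T_N(n)$. This is the LLT measure. The measures $\Prob_N$, $N\ge1$, describe the first $N$ steps of a single Markov chain, so they are consistent under deletion of the top row.

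\subsection{Main results and outline of the paper}

\begin{Theorem}\label{thm:main}
For all $n,N\ge1$ and every $\bl\in\mathcal T_N(n)$, there is a nonzero polynomial $\mathcal P_{\bl}\in\Z_{\ge0}[q]$ such that
\[
\Prob_N(\bl)=\frac{\mathcal P_{\bl}(q)}{([n]_q!)^{N^2}}.
\]
\end{Theorem}

Summing over the lower rows gives the same positivity for the law of the top row, so the conjecture of \cite{ABW} holds both for rows and for whole triangles.

The denominator is the partition function of $N^2$ independent Mallows permutations, each of which has law $q^{\inv(\pi)}/[n]_q!$ on $S_n$. Positivity lets us realize the measure on that probability space.

\begin{Corollary}\label{cor:mallows}
There are surjections $\Phi_N\colon S_n^{N\times N}\to\mathcal T_N(n)$, independent of $q$, such that
\[
\mathcal P_{\bl}(q)=\sum_{\pi\,:\,\Phi_N(\pi)=\bl}q^{\sum_{i,j}\inv(\pi_{ij})},
\]
and such that deleting the last row and column of $\pi$ deletes the top row of $\Phi_N(\pi)$. Thus an infinite array of independent Mallows permutations generates the whole Markov chain of rows.
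\end{Corollary}

In Section~\ref{sec:top}, we express the top-row factor as a specialization of a multivariate polynomial $\Psi_c$ (Proposition~\ref{prop:formula}). The formula is a version of the one in \cite{ABW}, and we derive it from \eqref{eq:process} in order to fix all normalizations. Up to normalization, the $\Psi_c$ are the standard-basis components of the level one solution of the quantum Knizhnik--Zamolodchikov equation studied by Di Francesco--Zinn-Justin \cite{DFZJ}. Their rational limits are equivariant cohomology classes \cite{DFZJ,RTVZ}. The idea of lifting such solutions to sheaves is due to Knutson--Zinn-Justin \cite{KZJ}, who conjectured a lift for Grassmannians and proved it for smooth Schubert varieties.

In Section~\ref{sec:vanishing}, we prove the cohomology vanishing that we need. For the flag variety itself, it is a special case of a theorem of Davis--Mason-Brown \cite[Theorem~4.22]{DMB}, which builds on Davis--Vilonen \cite{DV}. We give a different, short proof which uses only the foundations of Saito's theory.

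In Section~\ref{sec:CM}, we show that $\Psi_c$ is the numerator of the Hilbert series of a Cohen--Macaulay module (Theorem~\ref{thm:CM}). This yields positivity for every monotone specialization of $\Psi_c$ at powers of $q$ (Theorem~\ref{thm:spec}), and Theorem~\ref{thm:main} is one such specialization.

Finally, in Section~\ref{sec:genocchi}, we give an explicit subtraction-free rule for $\mathcal P_{\bl}$ at depth two. We do not obtain such a rule for $N\ge3$, and the maps $\Phi_N$ depend on choices.

\section{The top-row factor}\label{sec:top}

In this section, we reduce Theorem~\ref{thm:main} to a statement about polynomials. Throughout the paper,
\[
r=nN,\qquad d=\tbinom n2N^2,\qquad \gamma=\tbinom n2\tbinom N2,
\]
and $c$ denotes a word of length $r$ in which each color occurs $N$ times. The sorted word is $c^0=1^N2^N\cdots n^N$.

\subsection{The polynomials $\Psi_c$}

The transposition $s_i$ acts on words and on functions of $y_1,\dots,y_r$. Put
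\[
\partial_i=\frac{1-s_i}{y_i-y_{i+1}},\qquad T_i=1+q^{-1}(y_{i+1}-qy_i)\,\partial_i.
\]
The $qT_i$ are the Demazure--Lusztig operators \cite{Lu}. They are invertible and satisfy the braid relations.

\begin{Definition}
Let
\[
\Psi_{c^0}=\prod_{i<j,\ c^0_i=c^0_j}(y_j-qy_i),\qquad
\Psi_{s_ic}=T_i\Psi_c\quad\text{if }c_i<c_{i+1}.
\]
Equivalently, $\Psi_c=T_w\Psi_{c^0}$, where $w$ is the shortest permutation with $wc^0=c$. We also set $H_c=\Psi_c/\prod_{i<j}(y_j-qy_i)$.
\end{Definition}

Each $\Psi_c$ is nonzero and homogeneous of degree $n\binom N2$ in $y$. Let $Q=(Q_1,\dots,Q_r)$, where $Q_i=q^{n-\lceil i/N\rceil}$.

\begin{Proposition}\label{prop:formula}
If $\bl\in\mathcal T_N(n)$ has top row $c$, then
\begin{equation}\label{eq:formula}
\Prob_N(\bl)=\frac{q^{\inv(c)-\psi(\bl)}}{([n]_q!)^{N^2}}\cdot\frac{\Psi_c(Q)}{(1-q)^{n\binom N2}}.
\end{equation}
\end{Proposition}

Thus, given the top row, the weight of a triangle is proportional to $q^{-\psi}$. Reversing the order of the colors turns this into the weight $q^{\psi}$ used in \cite{BP}.

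\begin{Example}\label{ex:22}
For $n=N=2$, put $f=(y_2-qy_1)(y_4-qy_3)$ and $g=(y_3-qy_2)(y_4-q^2y_1)$. Then
\begin{gather*}
\Psi_{1122}=f,\qquad \Psi_{1212}=f+q^{-1}g,\qquad \Psi_{1221}=\Psi_{2112}=q^{-1}g,\\
\Psi_{2121}=q^{-1}(f+g),\qquad \Psi_{2211}=q^{-1}f.
\end{gather*}
The four triangles have top rows $1122$, $1212$, $2121$, $2211$. Their numerators are
\[
q,\qquad 1+2q+3q^2+q^3,\qquad q+3q^2+2q^3+q^4,\qquad q^3,
\]
which sum to $(1+q)^4$.
\end{Example}

\begin{Lemma}\label{lem:sym}
If $c_i<c_{i+1}$, then
\begin{equation}\label{eq:Hrec}
H_{s_ic}=H_c+q^{-1}\partial_i\bigl((y_{i+1}-qy_i)H_c\bigr),
\end{equation}
and both $H_{s_ic}-H_c$ and $y_{i+1}H_c-qy_iH_{s_ic}$ are $s_i$-invariant. If $c_i=c_{i+1}$, then $H_c$ is $s_i$-invariant.
\end{Lemma}

\begin{proof}
The denominator of $H_c$ is $y_{i+1}-qy_i$ times an $s_i$-invariant polynomial, which gives \eqref{eq:Hrec}. With $h=(y_{i+1}-qy_i)H_c$, the two expressions are $q^{-1}\partial_ih$ and $h-y_i\partial_ih$, and both are invariant.

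If $c_i=c_{i+1}$, then $s_iw=ws_j$ is longer than $w$, for some $s_j$ fixing $c^0$. Since $\Psi_{c^0}/(y_{j+1}-qy_j)$ is $s_j$-invariant, we have $T_j\Psi_{c^0}=-q^{-1}\Psi_{c^0}$. Hence $T_i\Psi_c=-q^{-1}\Psi_c$, that is, $H_c=-\partial_ih/(1+q)$.
\end{proof}

\subsection{An integral formula}

The next lemma is a Bethe ansatz computation; a more general integral formula appears in \cite[Section~1.3]{ABW}. For $\ell\in\Z^r$, define
\begin{equation}\label{eq:v}
v_t(\ell;c)=\oint H_c(y)\prod_{i<j}(y_j-y_i)\prod_{j=1}^r\frac{e^{ty_j}}{y_j^{\ell_j}}\,\frac{dy_j}{2\pi\ii y_j},
\end{equation}
with integration over the unit torus.

\begin{Lemma}\label{lem:integral}
If $\mu$ has positions $\ell_1\le\dots\le\ell_r$ and colors $c_1,\dots,c_r$, then $u_t(\mu)=q^{\gamma}v_t(\ell;c)$.
\end{Lemma}

\begin{proof}
Suppose that a particle of color $a$ moves from $s$ to $s+1$. Its weight in $\G'(0)$ is $q^{\alpha}$, where $\alpha$ is the number of larger colors at $s$. The move changes $\kappa$ by $\alpha-\beta$, where $\beta$ is the number of smaller colors at $s+1$. Therefore
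\begin{equation}\label{eq:ode}
\frac{d}{dt}u_t(\mu)=\sum_{p}q^{\beta(p)}u_t(\mu^{p}).
\end{equation}
Here $p$ runs over the particles of $\mu$, $\beta(p)$ counts the smaller colors at the site of $p$, and $\mu^p$ is obtained by moving $p$ one step left. Terms in which $\mu^p$ is not a configuration are omitted. This triangular system, together with $u_0=\mathbf 1_{\Delta}$, determines $u_t$.

Let $\ell_i=\ell_{i+1}$. An antisymmetric function integrates to zero over the torus, so Lemma~\ref{lem:sym} gives
\begin{align*}
&v_t(\ell;c)=0&&\text{if }c_i=c_{i+1},\\
&v_t(\ell;c)=v_t(\ell;s_ic),\qquad v_t(\ell-\mathbf e_{i+1};c)=q\,v_t(\ell-\mathbf e_i;s_ic)&&\text{if }c_i<c_{i+1}.
\end{align*}
So for weakly increasing $\ell$, the value $v_t(\ell;c)$ depends only on the multiset of pairs $(\ell_i,c_i)$, and vanishes if a pair is repeated. It also vanishes if $\ell_1<0$, because $H_c$ has no poles with $|y_1|\le1$.

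Now list the colors at each site in increasing order. We have $\frac d{dt}v_t(\ell;c)=\sum_iv_t(\ell-\mathbf e_i;c)$. Applying the last relation $\beta(p)$ times to the term of the particle $p$, we see that $v_t$ satisfies \eqref{eq:ode}. By homogeneity, $v_0$ vanishes unless $\sum\ell_i=n\binom N2$, and the only such configuration is $\Delta$. It remains to show that $v_0(\delta;c)=q^{-\gamma}$ for $\delta=(0^n,1^n,\dots,(N-1)^n)$ and $c=(12\cdots n)^N$.

Call the permutations of $\delta$ \emph{extreme}, and let $\Pi$ be their convex hull. All exponents of $\Psi_{c^0}$ lie in $\Pi$, and the exponents of $T_iy^\alpha$ lie on the segment from $\alpha$ to $s_i\alpha$. So all exponents of $\Psi_c$ lie in $\Pi$, and an extreme monomial can only arise from an extreme one. The value $v_0(\delta;c)$ is the coefficient of $y^\delta$ in
\[
\Psi_c\prod_{i<j}\frac{1-y_i/y_j}{1-qy_i/y_j}.
\]
Among the points of $\Pi$, the vector $\delta$ minimizes every partial sum of coordinates, while multiplication by $y_i/y_j$ raises some partial sum and lowers none. Hence $v_0(\delta;c)=[y^\delta]\Psi_c$.

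An extreme exponent of $\Psi_{c^0}$ is a permutation of $(0,\dots,N-1)$ in each block. It has at least $\gamma$ inversions, with equality only for $\alpha^0=(0,\dots,N-1)^n$, whose coefficient is $1$. Each $T_i$ removes at most one inversion from an extreme exponent, and does so with coefficient $q^{-1}$. Since $w$ has length $\gamma$ and $w\alpha^0=\delta$, we get $[y^\delta]\Psi_c=q^{-\gamma}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:formula}}

Place the letters of the $a$-th blocks of $\bl$ at integer positions $q^{n-a}t+x\sqrt{q^{n-a}t}$. We let the rescaled coordinates $x$ range over a compact set of strictly interlacing arrays. For large $t$, the particles of two consecutive levels then appear in the order of the merged word.

Consider \eqref{eq:row} for the step from level $k-1$ to level $k$. For $s\ge N-k$, the set $D_s$ consists of the colors which are inactive just to the right of $s$. The exponent $\binom{|D_s|}2$ jumps from $0$ to $\binom n2$ at $s=N-k$. In the $a$-th block it falls by $n-a$ at each upper letter and rises by $n-a$ at each lower letter. Summing over $s$ and $k$, the positions at the intermediate levels cancel, and
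\begin{equation}\label{eq:rows}
\prod_{k=1}^N\G_{\mu^k/\mu^{k-1}}(1)=q^{\phi_1+\dots+\phi_N-\gamma}\prod_{i=1}^rQ_i^{\ell_i}.
\end{equation}
Here $\ell$ lists the positions at level $N$, and $\phi_k$ counts the pairs consisting of an upper letter and a smaller color inactive at that letter.

We claim that $\phi_k+\psi(\lambda^{k-1},\lambda^k)=\inv(\lambda^k)-\inv(\lambda^{k-1})$. Fix colors $a<b$. Let $m_a^+$ and $m_a^-$ count the upper and lower occurrences of $a$ to the left of the current letter, and similarly for $b$. The pair contributes
\[
\sum_{\text{upper }b}(1-m_a^++m_a^-)+\sum_{\text{lower }a}(m_b^+-m_b^-)
\]
to the left-hand side. The terms $m_a^-$ and $m_b^+$ together sum to $k(k-1)$. The terms $m_a^+$ sum to $k^2-\inv_{ab}(\lambda^k)$, and the terms $m_b^-$ sum to $\inv_{ab}(\lambda^{k-1})$, where $\inv_{ab}$ counts inversions between the two colors. This proves the claim, so $\sum_k\phi_k=\inv(c)-\psi(\bl)$.

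The poles of $H_c$ allow us to move the contours in \eqref{eq:v} to $|y_j|=Q_j$. Since $\sum_jQ_j=N[n]_q$, Lemma~\ref{lem:integral} and \eqref{eq:rows} turn \eqref{eq:process} into
\[
q^{\inv(c)-\psi(\bl)}\oint\Psi_c(y)\prod_{i<j}\frac{y_j-y_i}{y_j-qy_i}\prod_{j=1}^re^{t(y_j-Q_j)}\Bigl(\frac{Q_j}{y_j}\Bigr)^{\ell_j}\frac{dy_j}{2\pi\ii y_j}.
\]
Put $y_j=Q_j\exp(\ii\theta_j/\sqrt{Q_jt})$. The $j$-th exponential factor tends to $e^{-\theta_j^2/2-\ii\theta_jx_j}$ and is bounded in modulus by $e^{-2\theta_j^2/\pi^2}$. The pairs $i<j$ from different blocks contribute
\[
\prod_{1\le a<b\le n}\Bigl(\frac{1-q^{b-a}}{1-q^{b-a+1}}\Bigr)^{N^2}=([n]_q!)^{-N^2}
\]
in the limit. A pair from one block contributes $\ii(\theta_j-\theta_i)/((1-q)\sqrt{Q_jt})$ to leading order.

By dominated convergence, the probability is asymptotic, uniformly on our compact set, to the right-hand side of \eqref{eq:formula} multiplied by
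\[
\prod_{a=1}^n\biggl[(q^{n-a}t)^{-N(N+1)/4}\,(2\pi)^{-N/2}\prod_{i<j}(x_j-x_i)\prod_je^{-x_j^2/2}\biggr],
\]
where in the $a$-th factor $i$ and $j$ run over the $a$-th block of the top row. This factor is the volume of a rescaled lattice cell times the density of the GUE corners process. That density integrates to one, so \eqref{eq:formula} follows. \qed

\section{A vanishing theorem}\label{sec:vanishing}

In this section, we prove the geometric input for positivity. All varieties are complex.

\subsection{Known facts about mixed Hodge modules}

Let $Y$ be smooth, with tangent sheaf $\Theta_Y$, and put $\mathcal S_Y=\Sym\Theta_Y$. A mixed Hodge module $M$ on $Y$ has an underlying left $\mathcal D$-module with a Hodge filtration. Its associated graded $\gr M$ is a coherent graded $\mathcal S_Y$-module. We index the filtration as for right modules, so that $\mathbb Q^H_Y[\dim Y]$ gives $\mathcal O_Y$ in degree $-\dim Y$. We use the following results of Saito \cite{Sa88,Sa90}; see \cite[Section~2]{PS} for the formulations of (S3) and (S4).

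\begin{itemize}
\item[(S1)] The functor $\gr$ is exact, and commutes with external products and with restriction to open sets.
\item[(S2)] Let $\iota\colon U\to Y$ be a locally closed embedding which is an affine morphism, with $U$ smooth. Then
\[
M_!(U,Y)=\iota_!\mathbb Q_U^H[\dim U],\qquad M_*(U,Y)=\iota_*\mathbb Q_U^H[\dim U]
\]
are mixed Hodge modules, dual to each other up to a Tate twist. Their formation commutes with products. We write $M_?$ for either of them.
\item[(S3)] If $f\colon Y\to Y'$ is a projective morphism of smooth varieties, then $\gr\mathcal H^jf_*M\cong R^jf_*K$. Here
\[
K=\omega_{Y/Y'}\otimes\gr M\otimes^L_{\mathcal S_Y}f^*\mathcal S_{Y'}
\]
is represented by the Koszul complex with terms $K^{-k}=\omega_{Y/Y'}\otimes\gr M\otimes\Lambda^k\Theta_Y\otimes f^*\mathcal S_{Y'}$.
\item[(S4)] We have $R\mathcal Hom_{\mathcal S_Y}(\gr M,\mathcal S_Y)[\dim Y]\cong\omega_Y\otimes\gr\mathbb DM$, up to a shift of grading and the automorphism $-1$ of $\Theta_Y$.
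\end{itemize}

These constructions are natural. If a connected group acts on $Y$ and preserves $U$, then $M_?(U,Y)$ is an equivariant $\mathcal D$-module with invariant Hodge filtration. The vector fields of the action then preserve each step of the filtration, so their symbols annihilate the associated graded.

\subsection{Statement}

Let $X$ be the variety of flags $V_1\subset\dots\subset V_{n-1}\subset V=\C^r$ with $\dim V_a=aN$. It has dimension $d$. Consider the line bundle
\[
\mathcal L=\bigotimes_{a=1}^{n-1}(\det V_a)^{\otimes N}.
\]
With $L_a=\det(V_a/V_{a-1})^{\otimes N}$, we have $\omega_X=\bigotimes_{a<b}L_a\otimes L_b^{-1}$ and $\mathcal L=\bigotimes_{a<b}L_a$. Since $\bigotimes_aL_a$ is trivial,
\begin{equation}\label{eq:sqrt}
\mathcal L^{\otimes2}\cong\omega_X.
\end{equation}

\begin{Theorem}\label{thm:vanishing}
Let $A$ be an affine space, and let $U\subset X\times A$ be a smooth, affine, locally closed subvariety. Then
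\[
H^j\bigl(X\times A,\ \gr M_?(U,X\times A)\otimes\mathcal L\bigr)=0\qquad\text{for }j>0.
\]
\end{Theorem}

We need only the case where $A$ is a point. The factor $A$ allows an induction on $n$, in which the largest subspace of the flag is traded for a linear map. The weight count below is in the spirit of exactness criteria for Hamiltonian reduction \cite{MN}.

\subsection{Two lemmas on representations}

Groups act on spaces of linear maps by $g\cdot\varphi=\varphi g^{-1}$. A representation of a general linear group is \emph{polynomial} if all its weights have nonnegative entries. Cohomology of algebraic groups is rational cohomology \cite{Ja}.

\begin{Lemma}\label{lem:matrix}
Let $\dim W_1=N$, let $\mathrm{Mat}=\Hom(W_1,\C^N)$, and let $\mathrm{Iso}\subset\mathrm{Mat}$ be the set of isomorphisms. The restriction map
\[
J=\Gamma\bigl(\mathrm{Mat},\gr M_?(\mathrm{Iso},\mathrm{Mat})\bigr)\longrightarrow\C[\mathrm{Iso}]
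\]
is bijective on the isotypic component of every irreducible polynomial representation of $GL(W_1)$.
\end{Lemma}

\begin{proof}
There are exact sequences of mixed Hodge modules whose underlying $\mathcal D$-modules are
\[
0\to\mathcal O\to M_*\to\mathcal C\to0,\qquad 0\to\mathbb D\mathcal C\to M_!\to\mathcal O\to0.
\]
We have $\Gamma(\mathcal C)=\C[\mathrm{Iso}]/\C[\mathrm{Mat}]$. By the Peter--Weyl and Cauchy decompositions, this has no polynomial constituents.

The module $\mathcal C$ is equivariant for $GL_N\times GL(W_1)$, which acts on $\mathrm{Mat}$ with finitely many orbits and connected stabilizers. So its simple subquotients are intersection cohomology modules with trivial coefficients, and these are self-dual. Therefore $\mathbb D\mathcal C$ has the same composition factors, and $\Gamma(\mathbb D\mathcal C)$ has no polynomial constituents either. Passing to the associated graded does not change the multiplicities. By (S1), in both cases the polynomial part of $J$ is identified with $\C[\mathrm{Mat}]$.
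\end{proof}

Let $W=\C^{kN}$, with standard flag $W_1\subset\dots\subset W_k=W$, $\dim W_a=aN$. Let $P\subset GL(W)$ be the stabilizer of the flag. It is an open subset of the space $\mathfrak p$ of block upper triangular matrices. Put $J_{\mathfrak p}=\Gamma(\mathfrak p,\gr M_?(P,\mathfrak p))$.

\begin{Lemma}\label{lem:parabolic}
Let $\mathsf V$ be a finite-dimensional $P$-module all of whose weights have nonpositive entries. Then restriction gives an isomorphism
\[
H^\bullet(P,J_{\mathfrak p}\otimes\mathsf V)\longrightarrow H^\bullet(P,\C[P]\otimes\mathsf V).
\]
\end{Lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $P'$ be the image of $P$ in $GL(W/W_1)$. The kernel is $P_1=GL(W_1)\ltimes\mathfrak u_1$, where $\mathfrak u_1=\Hom(W/W_1,W_1)$. By the five lemma we may assume that $\mathsf V$ is irreducible. Then $\mathsf V=\mathsf V_1\otimes\mathsf V'$ for a $GL(W_1)$-module $\mathsf V_1$ and a $P'$-module $\mathsf V'$.

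Separating the first block row gives a $P$-stable decomposition $\mathfrak p=\mathfrak p_1\times\mathfrak p'$, and $P_1$ acts trivially on $\mathfrak p'$. As a subset, $P=\mathfrak p_1^\circ\times P'$, where $\mathfrak p_1^\circ$ consists of the rows with invertible first block. Accordingly $J_{\mathfrak p}=J_1\otimes J_{\mathfrak p'}$. As a $GL(W_1)$-module, $J_1$ is the module $J$ of Lemma~\ref{lem:matrix} tensored with a trivial representation.

The cohomology $H^\bullet(P_1,J_1\otimes\mathsf V_1)$ is computed by the Chevalley--Eilenberg complex
\[
\Hom_{GL(W_1)}\bigl(\Lambda^\bullet\mathfrak u_1\otimes\mathsf V_1^*,\ J_1\bigr).
\]
The source is a polynomial representation. By Lemma~\ref{lem:matrix}, the complex does not change when $J_1$ is replaced by $\C[\mathfrak p_1^\circ]$. The group $P_1$ acts simply transitively on $\mathfrak p_1^\circ$. So the cohomology is concentrated in degree zero, and evaluation at the row $(I,0,\dots,0)$ identifies it with $\mathsf V_1$. The group $P'$ acts trivially on it, because its block diagonal lift fixes that row.

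The Hochschild--Serre spectral sequence now identifies our map with
\[
\mathsf V_1\otimes H^\bullet(P',J_{\mathfrak p'}\otimes\mathsf V')\longrightarrow\mathsf V_1\otimes H^\bullet(P',\C[P']\otimes\mathsf V'),
\]
which is an isomorphism by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}

For $n=1$, the variety $X\times A$ is affine and there is nothing to prove. Let $n\ge2$, and take $W$ and $P$ as above with $k=n-1$. Put $Z=\Hom(W,V)$ and
\[
E=\{(V_\bullet,\varphi)\in X\times Z:\ \varphi(W_a)\subset V_a\text{ for }1\le a\le n-1\}.
\]
Then $p\colon E\to X$ is a vector bundle with fiber $\mathfrak p$, and $f\colon E\to Z$ is projective. We use the same letters for the products of these maps with $A$.

The open set $E^\circ\subset E$ on which $\varphi$ is injective is a $P$-torsor over $X$, and $f$ embeds it as an open subset of $Z$. The line bundle $\mathcal L$ is associated with this torsor and the character
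\[
\chi=\bigotimes_{a=1}^{n-1}(\det W_a)^{\otimes N}.
\]
Let $\widehat U\subset E^\circ\times A$ be the preimage of $U$. It is a $P$-torsor over $U$, so it is smooth and affine. Write
\[
M_X=M_?(U,X\times A),\qquad M_E=M_?(\widehat U,E\times A),\qquad M_Z=M_?(\widehat U,Z\times A).
\]
Since $f$ is projective, $f_*M_E=M_Z$. We claim that
\begin{equation}\label{eq:transfer}
H^j(X\times A,\gr M_X\otimes\mathcal L)\cong H^j\bigl(P,\ \Gamma(Z\times A,\gr M_Z)\otimes\chi\bigr).
\end{equation}

Let $K$ be the Koszul complex in (S3) for $f$ and $M_E$. Consider the restriction map
\begin{equation}\label{eq:restrict}
R\Gamma\bigl(P,R\Gamma(E\times A,K)\otimes\chi\bigr)\longrightarrow R\Gamma\bigl(P,R\Gamma(E^\circ\times A,K)\otimes\chi\bigr).
\end{equation}
By (S3), its source computes the right-hand side of \eqref{eq:transfer}. Over $E^\circ$ the map $f$ is an open embedding, so there $K$ is quasi-isomorphic to $p^*\gr M_X$. By descent along the torsor, the target computes the left-hand side of \eqref{eq:transfer}.

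To prove that \eqref{eq:restrict} is a quasi-isomorphism, we may replace $K$ by one of its terms. By a \v Cech argument, we may also replace $X$ by an affine open set $O$ over which the tautological flag is trivialized. Then $E=O\times\mathfrak p$ and $E^\circ=O\times P$, and $M_E$ is the external product of $M_X|_{O\times A}$ and $M_?(P,\mathfrak p)$.

The weights of the block $W_a/W_{a-1}$ occur, with negative sign, $nN$ times in $Z$ and $aN$ times in $\mathfrak p$. So $P$ acts on the natural generator of $\omega_{E/Z}$ by
\[
\det Z\otimes(\det\mathfrak p)^{-1}=\bigotimes_{a=1}^{n-1}\det(W_a/W_{a-1})^{-N(n-a)}=\chi^{-1}.
\]
This cancels the twist by $\chi$ exactly. Therefore the sections of $K^{-k}\otimes\chi$ form a direct sum of $P$-modules of the form
\[
J_{\mathfrak p}\otimes\Lambda^i\mathfrak p\otimes\Sym^mZ,
\]
and restriction to $E^\circ$ replaces $J_{\mathfrak p}$ by $\C[P]$. All weights of $\mathfrak p$ and $Z$ have nonpositive entries. Lemma~\ref{lem:parabolic} applies, and \eqref{eq:transfer} follows.

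Finally, $X'=GL(W)/P$ is the flag variety for $n-1$ colors. Put $A'=Z\times A$ and
\[
U'=GL(W)\times_P\widehat U\ \subset\ GL(W)\times_PA'=X'\times A'.
\]
This is a $GL(W)$-torsor over $U$, so it is smooth and affine. Locally on $X'$ the pair $(U',X'\times A')$ is a product. Hence the direct image of $\gr M_?(U',X'\times A')$ on $X'$ is the homogeneous sheaf associated with the $P$-module $\Gamma(A',\gr M_Z)$. The character $\chi$ gives the line bundle $\mathcal L'$ of $X'$, up to a power of $\det W$.

The cohomology of a $P$-module is the $GL(W)$-invariant part of the cohomology of the associated sheaf on $X'$. So the right-hand side of \eqref{eq:transfer} embeds into
\[
H^j\bigl(X'\times A',\gr M_?(U',X'\times A')\otimes\mathcal L'\bigr),
\]
which vanishes for $j>0$ by induction. \qed

\section{Cohen--Macaulay modules and positivity}\label{sec:CM}

In this section, we attach a module to each word, compute its Hilbert series, and deduce the main results.

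\subsection{The modules}

Let $B\subset GL(V)$ be the upper triangular subgroup. We give the basis vector $e_i\in V$ the torus weight $y_i^{-1}$. For a word $c$, let $C_c\subset X$ be the $B$-orbit of the flag $V_a=\operatorname{span}(e_i:c_i\le a)$. This Schubert cell is an affine space of dimension $\inv(c)$.

\begin{Definition}
Put $M_c=M_!(C_c,X)$ and $\mathsf M_c=\Gamma(X,\gr M_c\otimes\mathcal L)$.
\end{Definition}

The moment map $T^*X\to\mathfrak{gl}_r^*$ is proper, so $\mathsf M_c$ is a finitely generated module over $S=\Sym\mathfrak{gl}_r$. The Lie algebra $\mathfrak b$ of $B$ annihilates it. Hence it is a module over
\[
\Sym(\mathfrak{gl}_r/\mathfrak b)=\C[z_{ij}:1\le i<j\le r],
\]
where $z_{ij}$ is the class of the matrix unit $e_i\mapsto e_j$. We record the Hodge degree by powers of $q$ and the torus weight by monomials in $y$. The variable $z_{ij}$ then has weight $qy_i/y_j$.

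\begin{Theorem}\label{thm:CM}
For every word $c$, the module $\mathsf M_c$ is nonzero and Cohen--Macaulay of dimension $d$. Its multigraded Hilbert series is
\[
H_c=\frac{\Psi_c(y)}{\prod_{i<j}(y_j-qy_i)},
\]
expanded as a Laurent series in $q$.
\end{Theorem}

The link between Hodge modules and Demazure--Lusztig operators goes back to Tanisaki \cite{Ta}. Deducing the Cohen--Macaulay property from vanishing for a Hodge module and its dual is also the strategy of \cite{DMB}. What makes it work here is \eqref{eq:sqrt}: the twist required by the LLT measure is self-dual.

\begin{proof}
For a torus-equivariant mixed Hodge module $M$ on $X$, let $\ch M$ be the graded character of the Euler characteristic of $\gr M\otimes\mathcal L$. It is additive by (S1). By Theorem~\ref{thm:vanishing}, $\ch M_c$ is the Hilbert series of $\mathsf M_c$. We show that $\ch M_c=H_c$ by induction on $\inv(c)$.

The cell $C_{c^0}$ is a point $x$. By (S3), $\gr M_{c^0}=\omega_X^{-1}|_x\otimes\Sym T_xX$. The weights of $T_xX$ are $y_i/y_j$, over the pairs $i<j$ with $c_i^0\ne c_j^0$. The weight of $\mathcal L|_x$ is the product of $y_i^{-1}$ over the same pairs. Thus
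\[
\ch M_{c^0}=\prod_{i<j,\ c^0_i\ne c_j^0}\frac{(y_i/y_j)\,y_i^{-1}}{1-qy_i/y_j}=H_{c^0}.
\]

Let $c_i<c_{i+1}$, and let $B_i\supset B$ be the minimal parabolic subgroup of $s_i$. Consider
\[
\widetilde C=B_i\times_BC_c\ \subset\ B_i\times_BX=\mathbb P^1\times X,\qquad \widetilde M=M_!(\widetilde C,\mathbb P^1\times X),
\]
and the projection $\pi$ to $X$. It maps the fiber of $\widetilde C$ over the base point of $\mathbb P^1$ isomorphically onto $C_c$, and the complement of this fiber isomorphically onto $C_{s_ic}$. This gives a distinguished triangle $M_{s_ic}\to\pi_*\widetilde M\to M_c[1]$, whence
\[
\ch M_{s_ic}-\ch M_c=\sum_j(-1)^j\ch\mathcal H^j\pi_*\widetilde M.
\]

We evaluate the right-hand side by (S3). For the projection $\pi$, the Koszul complex reduces to the two-term complex $\gr\widetilde M\to\omega_{\mathbb P^1}\otimes\gr\widetilde M$. Its first term lies in cohomological degree $-1$ and has its Hodge degree raised by one. The sheaf $\gr\widetilde M$ is homogeneous over $\mathbb P^1$, and its fiber is $\gr M_c$ with Hodge degree lowered by one. The fiber of $\omega_{\mathbb P^1}$ has weight $y_{i+1}/y_i$. A homogeneous bundle on $B_i/B$ whose fiber has character $h$ has Euler characteristic $\partial_i(y_ih)$. Altogether,
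\[
\ch M_{s_ic}-\ch M_c=\partial_i\Bigl(y_i\,q^{-1}\Bigl(\frac{y_{i+1}}{y_i}-q\Bigr)\ch M_c\Bigr).
\]
This is the recursion \eqref{eq:Hrec}. Hence $\ch M_c=H_c$, and in particular $\mathsf M_c\ne0$.

Now view $\gr M_c\otimes\mathcal L$ as a coherent sheaf $\mathcal F$ on $T^*X$. This variety has dimension $2d$ and trivial canonical bundle. By Theorem~\ref{thm:vanishing}, the derived direct image of $\mathcal F$ under the moment map is $\mathsf M_c$. Grothendieck duality, (S4) and \eqref{eq:sqrt} give
\begin{align*}
R\Hom_S(\mathsf M_c,S)[r^2]&\cong R\Gamma\bigl(T^*X,R\mathcal Hom(\mathcal F,\mathcal O)\bigr)[2d]\\
&\cong R\Gamma\bigl(X,\gr M_*(C_c,X)\otimes\mathcal L\bigr)[d].
\end{align*}
By Theorem~\ref{thm:vanishing} again, the last complex has cohomology only in degree $-d$. So $\operatorname{Ext}_S^j(\mathsf M_c,S)=0$ for $j\ne r^2-d$. This says that $\mathsf M_c$ is Cohen--Macaulay of dimension $d$.
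\end{proof}

\subsection{Positivity}

\begin{Theorem}\label{thm:spec}
For every word $c$ and all integers $k_1\ge k_2\ge\dots\ge k_r$, the quotient
\[
\frac{\Psi_c(q^{k_1},\dots,q^{k_r})}{(1-q)^{n\binom N2}}
\]
is, up to a power of $q$, the Hilbert series of a nonzero finite-dimensional graded vector space. In particular, it is a nonzero Laurent polynomial with nonnegative integer coefficients.
\end{Theorem}

\begin{proof}
The substitution $y_i=q^{k_i}$ coarsens the grading of $\mathsf M_c$ to a $\Z$-grading, in which $z_{ij}$ has degree $m_{ij}=1+k_i-k_j\ge1$. Introduce variables $w_{ij}$ of degree one, and set
\[
\mathsf M'=\mathsf M_c\otimes_{\C[z]}\C[w],\qquad z_{ij}\mapsto w_{ij}^{m_{ij}}.
\]
The ring $\C[w]$ is finite and free over $\C[z]$, so $\mathsf M'$ is again Cohen--Macaulay of dimension $d$. Its Hilbert series is that of $\mathsf M_c$ multiplied by $\prod_{i<j}[m_{ij}]_q$. By Theorem~\ref{thm:CM}, up to a power of $q$ this equals $\Psi_c(q^{k_1},\dots,q^{k_r})/(1-q)^{\binom r2}$.

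Since $\mathsf M'$ is Cohen--Macaulay, $d$ generic linear forms in $w$ are a regular sequence on it \cite[Chapters~1, 2 and~4]{BH}. The quotient by these forms is nonzero and finite-dimensional, and its Hilbert series is $(1-q)^d$ times that of $\mathsf M'$. It remains to note that $\binom r2-d=n\binom N2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:spec} with $k_i=n-\lceil i/N\rceil$. By Proposition~\ref{prop:formula}, the product $([n]_q!)^{N^2}\Prob_N(\bl)$ is a nonzero Laurent polynomial with nonnegative integer coefficients. It stays bounded as $q\to0$, so it is a polynomial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mallows}]
Start from the trivial map $\Phi_0$, and suppose that $\Phi_N$ has been constructed. Fix $\bl\in\mathcal T_N(n)$. Consider the arrays of size $N+1$ whose $N\times N$ corner is mapped to $\bl$. Counted by their total number of inversions, they have generating function
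\[
([n]_q!)^{2N+1}\,\mathcal P_{\bl}=\sum_{\bl'}\mathcal P_{\bl'},
\]
where $\bl'$ runs over the extensions of $\bl$ by one row. The equality expresses the consistency of the LLT measures. By Theorem~\ref{thm:main}, for each $m$ we can distribute the arrays with $m$ inversions among the extensions so that $\bl'$ receives exactly $[q^m]\mathcal P_{\bl'}$ of them. This defines $\Phi_{N+1}$. It is surjective because no $\mathcal P_{\bl'}$ is zero.
\end{proof}

\section{An explicit rule in the Genocchi case}\label{sec:genocchi}

In this section we take $N=2$, the setting of \cite{BP}, and compute the numerators without geometry. Join the two occurrences of each color in $c$ by an arc. If no two arcs cross, let $\eta(c)$ be the number of nested pairs of arcs, plus the number of non-nested pairs in which the larger color is on the left.

Fix a color $a<n$ and the positions of all colors other than $a$ and $a+1$. We write $\langle1122\rangle$ for the polynomial $\Psi_c$ in which the four remaining positions carry $a,a,a+1,a+1$, and similarly for the other five patterns.

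\begin{Theorem}\label{thm:two}
For $N=2$ we have
\begin{align}
\langle2211\rangle&=q^{-1}\langle1122\rangle,&\langle2112\rangle&=\langle1221\rangle,\label{eq:relabel}\\
\langle1212\rangle&=\langle1122\rangle+\langle1221\rangle,&\langle2121\rangle&=q^{-1}\langle1122\rangle+\langle1221\rangle.\label{eq:skein}
\end{align}
If no two arcs of $c$ cross, then
\begin{equation}\label{eq:product}
\Psi_c=q^{-\eta(c)}\prod_{\text{arcs }i<j}\bigl(y_j-q^{(j-i+1)/2}y_i\bigr).
\end{equation}
\end{Theorem}

The relations \eqref{eq:skein} are a form of the Kauffman skein relation. The rational analogue of \eqref{eq:product}, for orbital varieties which are complete intersections, appears in \cite{RTVZ}.

\begin{proof}
Identify $a$ and $a+1$ into a single letter. If the resulting word is sorted, then \eqref{eq:relabel} and \eqref{eq:skein} follow from Example~\ref{ex:22}. Any other word is reached from the sorted one by exchanging ascents. Each exchange applies the same operator $T_i$ to all six polynomials, so the relations persist.

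By \eqref{eq:relabel}, both sides of \eqref{eq:product} change by the same factor when the colors $a$ and $a+1$ are exchanged. So it suffices to check one coloring of each noncrossing matching. We use induction on the number of nested pairs, starting from $c^0$.

If there is a nested pair, then some arc $(i,i+1)$ lies directly below an arc $(k,l)$. Color $(k,l)$ by $a$ and $(i,i+1)$ by $a+1$, so that our polynomial is $\langle1221\rangle$. The word of $\langle1122\rangle$ has the arcs $(k,i)$ and $(i+1,l)$ instead. It is noncrossing and has one nested pair fewer. Every third arc contributes equally to $\eta$ in the two words, so $\eta$ is also smaller by one. By \eqref{eq:skein},
\[
\langle1221\rangle=(T_i-1)\langle1122\rangle=q^{-1}(y_{i+1}-qy_i)\,\partial_i\langle1122\rangle.
\]
The identity $\partial_i\bigl[(y_i-q^sy_k)(y_l-q^{s'}y_{i+1})\bigr]=y_l-q^{s+s'}y_k$ now gives \eqref{eq:product}.
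\end{proof}

Theorem~\ref{thm:two} computes every numerator without subtraction. Among the crossing pairs of colors $a<b$, choose one with $b-a$ minimal. If $b>a+1$, then $a$ and $a+1$ do not cross, and exchanging them by \eqref{eq:relabel} reduces $b-a$. If $b=a+1$, apply \eqref{eq:skein}; both resulting matchings have fewer crossings. The process ends with a sum of products \eqref{eq:product}, with powers of $q$ as coefficients. At $y=Q$, after division by $1-q$, the factor of an arc $(i,j)$ becomes
\[
q^{n-\lceil j/2\rceil}\,[j-i]_q\quad\text{for odd }i,\qquad q^{n-\lceil j/2\rceil}\,[j-i+1]_q\quad\text{for even }i.
\]
Multiplying the sum by $q^{\inv(c)-\psi(\bl)}$ gives $\mathcal P_{\bl}$.

\begin{Example}
For $n=3$ and bottom row $123$ there are eight triangles. The rule gives
\[
\begin{array}{c|cccccccc}
\text{top row}&112233&112323&121233&121323&123123&123213&132123&132213\\\hline
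\mathcal P_{\bl}(1)&1&7&7&33&53&47&47&21
\end{array}
\]
These values sum to $6^3$, and the polynomials themselves sum to $([3]_q!)^3$. This agrees with the probability $1/[3]_q!$ of the bottom row $123$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{ABW} Aggarwal A., Borodin A., Wheeler M., Coloured corner processes from asymptotics of LLT polynomials, arXiv:2309.05970.

\bibitem{BP} Blitvi\'c N., Petrov L., Colored interlacing triangles and Genocchi medians, \emph{SIGMA} \textbf{22} (2026), 081, arXiv:2602.04390.

\bibitem{BH} Bruns W., Herzog J., \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{DMB} Davis D., Mason-Brown L., Hodge theory, intertwining functors, and the Orbit Method for real reductive groups, arXiv:2503.14794.

\bibitem{DV} Davis D., Vilonen K., Unitary representations of real groups and localization theory for Hodge modules, arXiv:2309.13215.

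\bibitem{DFZJ} Di Francesco P., Zinn-Justin P., Quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials, \emph{J.~Phys.~A} \textbf{38} (2005), L815--L822.

\bibitem{GG} Gaetz C., Gao Y., Interlacing triangles, Schubert puzzles, and graph colorings, arXiv:2408.07863.

\bibitem{Ja} Jantzen J.C., \emph{Representations of algebraic groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem{KZJ} Knutson A., Zinn-Justin P., Grassmann--Grassmann conormal varieties, integrability, and plane partitions, arXiv:1612.04465.

\bibitem{LLT} Lascoux A., Leclerc B., Thibon J.-Y., Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties, \emph{J.~Math. Phys.} \textbf{38} (1997), 1041--1068.

\bibitem{Lu} Lusztig G., Equivariant $K$-theory and representations of Hecke algebras, \emph{Proc. Amer. Math. Soc.} \textbf{94} (1985), 337--342.

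\bibitem{MN} McGerty K., Nevins T., Compatibility of $t$-structures for quantum symplectic resolutions, \emph{Duke Math.~J.} \textbf{165} (2016), 2529--2585.

\bibitem{PS} Popa M., Schnell C., Generic vanishing theory via mixed Hodge modules, \emph{Forum Math. Sigma} \textbf{1} (2013), e1.

\bibitem{RTVZ} Rim\'anyi R., Tarasov V., Varchenko A., Zinn-Justin P., Extended Joseph polynomials, quantized conformal blocks, and a $q$-Selberg type integral, arXiv:1110.2187.

\bibitem{Sa88} Saito M., Modules de Hodge polarisables, \emph{Publ. Res. Inst. Math. Sci.} \textbf{24} (1988), 849--995.

\bibitem{Sa90} Saito M., Mixed Hodge modules, \emph{Publ. Res. Inst. Math. Sci.} \textbf{26} (1990), 221--333.

\bibitem{Ta} Tanisaki T., Hodge modules, equivariant $K$-theory and Hecke algebras, \emph{Publ. Res. Inst. Math. Sci.} \textbf{23} (1987), 841--879.

\end{thebibliography}

\end{document}
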